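# A degree count identifies the three moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary sextic $S$ defines two curves, $u^2=S$ and $v^3=S$. Level-3 structures on the first, level-2 structures on the second, and the decompositions of $S$ as a cube plus a square give three covers of the moduli space of six points on a line. These covers are known to be isomorphic, by work of Hunt–Weintraub, van Geemen and Elkies. We give a short proof, valid in every characteristic other than 2 and 3. The three function fields form a tower, in which the bottom has degree 25920 and the top has degree at most 25920. The only computation needed on the genus 4 curve is the discriminant of a quadratic.

## 1. The theorem

Let $k$ be a field of characteristic other than 2 and 3 that contains a primitive cube root of unity $\rho$. Let $B\subset\mathbf A^7_k$ be the space of binary sextic forms $S(s,t)$ without repeated roots. Setting $s=1$ identifies these with the polynomials of degree 5 or 6 without repeated roots. The quotient $M=B/\mathrm{GL}_2$ is the moduli space of six unordered points on $\mathbf P^1$.

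Each $S$ defines smooth cyclic covers of $\mathbf P^1$, of genus 2 and 4:
$$C:\ u^2=S,\qquad C':\ v^3=S.$$
Here $u$ has weight 3 and $v$ has weight 2. Over an algebraic closure, put
$$V=\operatorname{Pic}(C)[3],\qquad W=\operatorname{Pic}(C')[2].$$

The Weil pairing makes $V$ a symplectic space of dimension 4 over $\mathbf F_3$. Pullback along $v\mapsto\rho v$ gives an operator $\omega$ on $W$ with $1+\omega+\omega^2=0$. Thus $W$ has dimension 4 over $\mathbf F_4$, and its Weil pairing is the trace of a unique nondegenerate Hermitian form. The groups
$$G_3=\mathrm{Sp}_4(\mathbf F_3)/\{\pm1\},\qquad G_2=\mathrm U_4(\mathbf F_2)/\mathbf F_4^\times\cong \mathrm{SU}_4(\mathbf F_2)$$
have the same order:
$$\tfrac12\cdot 3^4\cdot 8\cdot 80\;=\;25920\;=\;\tfrac13\cdot 2^6\cdot3\cdot3\cdot9\cdot15 .$$

A *solution* for $S$ is a pair of forms $(x,y)$, of degrees 2 and 3, with
$$S=x^3+y^2 .$$
Replacing $x$ by $-x$ gives Elkies's convention $S=y^2-x^3$. We call the pair $(x^3,y^2)$ a *decomposition* of $S$.

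There are three covers of $B$ to compare.

* $B_3$ parametrizes symplectic bases of $V$ up to sign. It is a $G_3$-torsor.
* $B_2$ parametrizes orthonormal bases of $W$ up to $\mathbf F_4^\times$. It is a $G_2$-torsor.
* $B_{\rm dec}$ is the Galois closure of the cover that parametrizes decompositions. Concretely, it is a connected component of the space of sextics with an ordering of all their decompositions. We check in §3 that it is finite étale over $B$.

The group $\mathrm{GL}_2$ acts on each by substitution in $s,t$. The quotients $M_3$, $M_2$ and $M_{\rm dec}$ are the three moduli spaces of [E]. They classify, respectively, curves $C$ with full level-3 structure, curves $C'$ with full level-2 structure, and sextics with all their decompositions.

**Theorem** ([E, Theorem 3 and the corollaries preceding it]).

1. *Over an algebraically closed field of characteristic other than 2 and 3, every binary sextic without repeated roots has exactly 240 solutions, and hence 40 decompositions.*
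2. *Over $k$, the spaces $M_2$, $M_{\rm dec}$ and $M_3$ are isomorphic, geometrically connected $G$-covers of $M$, where $G\cong G_2\cong G_3$.*

### Earlier proofs

Clebsch [C] proved part 1 over $\mathbf C$, using what is now called $V$. Hunt and Weintraub [HW] proved $M_2\cong M_3$ over $\mathbf C$ by transcendental methods. The simplest proof I know of is the algebraic one of van Geemen [vG] and Elkies [E, §2]. (My account of [C] and [vG] follows [E].)

That proof establishes two bijections. The first, due to Clebsch, matches the forms $y$ with the nonzero vectors of $V$. The second matches the forms $x$ with the odd theta characteristics of $C'$. It uses the parity theory and enumeration of theta characteristics [Mu], the uniqueness of the trigonal pencil on $C'$, and a converse construction that produces a solution from each odd characteristic. That both level covers have Galois group $G$ is taken as background.

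Elkies also explains the theorem through an $E_8$ Mordell–Weil lattice and two descents [E, §§3–4]. For related descriptions of 2-torsion and 3-torsion by the $E_8$ lattice, see Vakil [V] and Romano–Thorne [RT].

### What is new

The new point is that the second bijection is unnecessary. An injection into $W$ and a surjection onto $V\setminus\{0\}$ put the three function fields in a tower, and the equality $|G_2|=|G_3|$ collapses the tower.

The maps used below are those of the earlier proof, and Lemma 1 is Clebsch's bijection, reproved in full. The whole analysis of $C'$ is replaced by the coefficient comparison in Lemma 2. We use no theta characteristics, trigonal uniqueness or lattices. The connectedness of $M_2$ and the isomorphism $G_2\cong G_3$ are conclusions. (Elkies remarks that the latter can also be made a by-product of his argument.)

We retain one piece of the usual background, which concerns genus 2 alone.

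**Fact.** *$B_3$ is geometrically connected.*

This is classical [DM, §5]. The appendix gives a short algebraic proof, so that no monodromy theorem need be taken on trust.

## 2. A bijection and an injection

In this section the ground field is algebraically closed. Fix $S$, and let $X$ and $Y$ be the sets of forms $x$ and $y$ that occur in solutions. In any solution, $x$ and $y$ have no common zero, since it would be a repeated root of $S$. In particular neither form is zero.

Write either curve as $z^n=S$, where $n\in\{2,3\}$ and $z$ has weight $m=6/n$. Let $\pi$ be its projection to $\mathbf P^1$, and let $H$ be the class of $\pi^*\mathcal O(1)$. The decomposition $\pi_*\mathcal O=\bigoplus_{0\le j<n}\mathcal O(-mj)z^j$ gives the following description.

> $(*)$ Each section of $dH$ is uniquely a polynomial in $s,t,z$ that is homogeneous of weight $d$ and has degree less than $n$ in $z$.

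Write a solution as $S=p^n+q^m$. On the curve,
$$\prod_{\zeta^n=1}(z-\zeta p)=q^m .$$
No two factors vanish at the same point, because both $p$ and $q$ would vanish there. So the divisor of each factor is $m$ times an effective divisor. We can therefore define
$$\alpha:Y\to V,\qquad \alpha(y)=[D_y]-H,\qquad\text{where } \operatorname{div}(u-y)=3D_y,$$
$$\beta:X\to W,\qquad \beta(x)=[D_x]-H,\qquad\text{where } \operatorname{div}(v-x)=2D_x.$$
These maps satisfy
$$\alpha(-y)=-\alpha(y),\qquad \omega\beta(x)=\beta(\rho^{-1}x). \tag{1}$$
The first identity holds because $D_y+D_{-y}=\operatorname{div}(x)\sim2H$ on $C$. The second holds because $v-x$ pulls back to $\rho(v-\rho^{-1}x)$.

**Lemma 1** (Clebsch). *The map $\alpha$ is a bijection from $Y$ onto $V\setminus\{0\}$.*

*Proof.* If $\alpha(y)=0$, then $D_y$ is the divisor of a linear form $\ell(s,t)$. Then $u-y$ is proportional to $\ell^3$, contrary to $(*)$.

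Now let $0\ne a\in V$. The class $H$ is canonical on $C$, so by Riemann–Roch the class $H+a$ contains exactly one effective divisor $D$. Since $3D\sim3H$, we have $3D=\operatorname{div}(cu-y)$ for a constant $c$ and a cubic form $y$. The pair $(c,y)$ is unique up to scaling. The norm $y^2-c^2S$ has divisor $3\pi_*D$, so it is a cube.

If $c=0$, then $y$ is the cube of a linear form and $D\sim H$, contrary to $a\neq0$. So we may normalize $c=1$. Then $y\in Y$, and it is the unique preimage of $a$. ∎

**Lemma 2.** *The map $\beta$ is injective.*

*Proof.* If $\beta(x)=\beta(x')$, then $D_x+D_{x'}\sim2D_x\sim2H$. So $D_x+D_{x'}=\operatorname{div}(cv-q)$ for a constant $c$ and a quadratic form $q$. After rescaling $(c,q)$,
$$(v-x)(v-x')=(cv-q)^2 .$$
Both sides have degree less than 3 in $v$, so by $(*)$ their coefficients agree. Comparing discriminants gives $(x-x')^2=0$. ∎

## 3. Proof of the theorem

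**The count.** By Lemma 1 there are $3^4-1=80$ forms $y$, and each occurs with three forms $x$. This gives 240 solutions. The group $\mu_3\times\mu_2$ acts freely on them by scaling $x$ and $y$, and its 40 orbits are the decompositions. This proves part 1.

**The cover of decompositions.** Let $Z\subset\mathbf A^7$ be the open set of pairs $(x,y)$ with $x^3+y^2\in B$. The differential of $Z\to B$ is
$$(\xi,\eta)\longmapsto3x^2\xi+2y\eta.$$
If this expression vanishes, then the quartic $x^2$, being coprime to $y$, divides the cubic $\eta$. Hence $\eta=0$ and $\xi=0$.

Thus $Z\to B$ is étale. It is also separated and of finite type, and all its geometric fibres have the same cardinality, so it is finite [EGA, §18.2]. It follows that $Z/(\mu_3\times\mu_2)$ and its Galois closure $B_{\rm dec}$ are finite étale over $B$.

**The degree count.** Let $S$ be the generic sextic, defined over $K=k(B)$. Put
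$$\Gamma=\operatorname{Aut}(\bar K/K)=\operatorname{Gal}(K^{\rm sep}/K).$$
By construction, $\alpha$ and $\beta$ commute with $\Gamma$. The stabilizers of points in the geometric generic fibres of the three covers are
$$\begin{aligned}
N_2&=\{\sigma\in\Gamma:\ \sigma\text{ acts on }W\text{ as a scalar in }\mathbf F_4^\times\},\\
N_{\rm dec}&=\{\sigma\in\Gamma:\ \sigma\text{ fixes every decomposition}\},\\
N_3&=\{\sigma\in\Gamma:\ \sigma\text{ acts on }V\text{ as }\pm1\}.
\end{aligned}$$
We claim that $N_2\subseteq N_{\rm dec}\subseteq N_3$.

Suppose that $\sigma$ acts on $W$ as $\omega^j$. By (1), $\beta(\sigma x)=\beta(\rho^{-j}x)$ for every $x\in X$. Lemma 2 gives $\sigma x=\rho^{-j}x$. So $\sigma$ fixes $x^3$ and $y^2=S-x^3$.

Suppose next that $\sigma$ fixes every decomposition. Then $\sigma y=\pm y$ for every $y\in Y$. By (1) and Lemma 1, $V$ is the union of $\ker(\sigma-1)$ and $\ker(\sigma+1)$. A vector space is not the union of two proper subspaces, so $\sigma$ acts as $\pm1$. This proves the claim.

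The fibre of $B_2$ has $|G_2|$ points, and $B_3$ is connected. Therefore
$$25920=|G_2|\ \ge\ [\Gamma:N_2]\ \ge\ [\Gamma:N_{\rm dec}]\ \ge\ [\Gamma:N_3]=|G_3|=25920 .$$
Equality holds throughout. Hence $B_2$ is connected, and the three stabilizers are one normal subgroup $N$.

Since $B$ is normal, each of the three covers is the normalization of $B$ in $(K^{\rm sep})^N$. They are therefore isomorphic over all of $B$. The isomorphisms identify their groups of deck transformations, so they are isomorphisms of $G$-covers with
$$G=\Gamma/N\cong G_2\cong G_3 .$$
All three covers are geometrically connected because $B_3$ is.

**Passage to moduli.** Let $\varphi:P\to P'$ be one of these isomorphisms. Consider the two maps $\mathrm{GL}_2\times P\to P'$ given by
$$(g,p)\mapsto\varphi(gp),\qquad (g,p)\mapsto g\varphi(p).$$
They lift the same map to $B$, and they agree where $g=1$. Their source is connected and $P'\to B$ is finite étale, so they are equal.

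Thus $\varphi$ is $\mathrm{GL}_2$-equivariant. Taking quotients gives
$$M_2\cong M_{\rm dec}\cong M_3$$
as $G$-covers of $M$ over $k$. ∎

## Appendix. Proof of the Fact

We may assume that $k$ is algebraically closed. We show that the monodromy group $\Delta\subseteq\mathrm{Sp}(V)$ of the family over $B$ is all of $\mathrm{Sp}(V)$. The argument uses Lemma 1 and the finite étale cover $Z\to B$, neither of which depended on the Fact.

The variety $Z$ is open in $\mathbf A^7$, hence irreducible. So monodromy is transitive on solutions, and by Lemma 1 it is transitive on $V\setminus\{0\}$.

It now suffices to find one $\sigma\in\Delta$ for which $\sigma-1$ has rank one. Such an element is a symplectic transvection $b\mapsto b\pm\langle b,a\rangle a$. By transitivity, its $\Delta$-conjugates and their inverses are all the symplectic transvections, and these generate $\mathrm{Sp}(V)$ [A, Ch. III].

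Specialize to $S(1,t)=t^6+t^2+\varepsilon$ over $F=k((\varepsilon))$. The absolute Galois group of $F$ acts on $V$ through a conjugate of a subgroup of $\Delta$. The curve $C$ has maps of degree 2 to the elliptic curves
$$E_1:\ w^2=T^3+T+\varepsilon,\qquad E_2:\ w^2=g(T):=\varepsilon T^3+T^2+1,$$
given by $(T,w)=(t^2,u)$ and $(T,w)=(t^{-2},ut^{-3})$.

Since 2 is prime to 3, pullback embeds $E_1[3]$ and $E_2[3]$ in $V$. The involution $(t,u)\mapsto(-t,u)$ acts on the two images as $+1$ and $-1$. Hence
$$V=E_1[3]\oplus E_2[3]$$
as Galois modules.

The curve $E_1$ has good reduction, so $E_1[3]$ extends to a finite étale scheme over $k[[\varepsilon]]$. Galois therefore acts trivially on it.

The $T$-coordinates of the nonzero points of $E_2[3]$ are the roots of the inflection polynomial
$$2gg''-(g')^2=3\varepsilon^2T^4+4\varepsilon T^3+12\varepsilon T+4 .$$
Its Newton polygon gives three roots of valuation $-1/3$. So 3 divides $[F(E_2[3]):F]$, and some Galois element $\sigma$ acts on the plane $E_2[3]$ with order 3. On that plane $\sigma-1$ is nonzero and nilpotent, so it has rank one. It vanishes on $E_1[3]$, so it has rank one on $V$. ∎
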